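\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Phase window, norm transfer, and capillary inelasticity in collisions of two-dimensional flat-top solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze head-on collisions of two large flat-top solitons of the two-dimensional cubic--quintic nonlinear Schr\"odinger equation at an arbitrary relative phase $\chi$. For radius $R$ and speed $\lambda/(2R^{3/2})$, we prove that as $R\to\infty$ the relative phase freezes and the dynamics reduces to capillary modes driven by one exponential contact force. The transition between collision regimes then lies exactly at $\chi=\pm\pi/2$. For $\cos\chi>0$ the facing edges snap toward each other in finite time. For $\cos\chi<0$ the solitons rebound, with a restitution coefficient $\alpha(\lambda)$ that does not depend on $\chi$, and the transferred norm is $-\tan\chi$ times the transferred momentum. We show that $\alpha(\lambda)\ge e^{-\sqrt3\lambda}$, and that $\alpha(\lambda)<1$ outside a discrete set of speeds. Out-of-phase collisions thus become elastic as $\lambda\to0$, but at generic speeds of order $R^{-3/2}$ they lose a finite fraction of their kinetic energy to surface waves.
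\end{abstract}

\maketitle

\section{Introduction}

Solitons of integrable equations emerge from a collision with unchanged shapes and speeds. Without integrability, a collision can also transfer norm, excite internal vibrations, or end in fusion. Flat-top solitons (FTSs) of the cubic--quintic nonlinear Schr\"odinger equation (NLSE) show these effects clearly. They have a uniform interior and a thin edge under tension, and they behave much like liquid drops \cite{Michinel,Novoa}.

Alotaibi, Abughnheim, Al Sakkaf, and Al Khawaja \cite{source} recently simulated collisions of two-dimensional FTSs. They found nearly elastic scattering for opposite phases and merger for equal phases, and they extracted effective potentials from the trajectories. Norm transfer at intermediate phases is seen in simulations of related droplets \cite{Otajonov}. Analytical descriptions of such interactions usually rest on formal equations for a few collective coordinates \cite{Gordon,Malomed,ZhuYang}. The closest to our setting is the moving Josephson junction of Pylak \emph{et al.} \cite{Pylak}.

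Rigorous results on slow encounters mainly concern symmetric pairs of fixed size. Holmer and Lin \cite{HolmerLin} proved attraction for equal phases and repulsion for opposite phases in the one-dimensional cubic NLSE. Moutinho \cite{Moutinho} showed, also in one dimension, that opposite-phase collisions are elastic to all orders in the speed. In higher dimensions, Nguyen \cite{Nguyen} constructed special pairs with logarithmically growing separation. These results do not cover large two-dimensional FTSs, whose surface modes become arbitrarily soft as the radius $R$ grows. At speeds of order $R^{-3/2}$ the collision lasts as long as a surface oscillation, and infinitely many modes take part.

Here we derive the collision dynamics in this regime from the NLSE, for every relative phase and without assuming any symmetry of the solution. We obtain the exact window of phases that lead to rebound, a law for the norm transfer, and a lower bound on the restitution coefficient. We also prove that the rebound is generically inelastic at leading order, even for opposite phases. This effect is absent from any description by a potential that depends only on the separation.

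Several tools are borrowed. We complete the square in the energy as Bogomolny and Modica did \cite{Bogomolny}, using a calibrating vector field in the spirit of Ref.~\cite{FLS}. The force is computed as a momentum flux \cite{Manton}. The surface frequencies are Rayleigh's \cite{Rayleigh}, and such modes are used in formal models of bouncing classical drops \cite{drops}. Our proof of inelasticity is inspired by complex-time nonexistence arguments such as Ref.~\cite{AmickMcLeod}, but it continues the speed to imaginary values.

Sections~\ref{sec:model} and \ref{sec:init} set up the model and the initial state, and Sec.~\ref{sec:results} states the results. Section~\ref{sec:energy} gives the energy estimates, which are used in Sec.~\ref{sec:derivation} to derive the reduced dynamics. Section~\ref{sec:rebound} analyzes that dynamics, and Sec.~\ref{sec:conclusions} summarizes the findings and their limits.

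\section{Theoretical model}
\label{sec:model}

We consider
\begin{equation}
i\Psi_t+g_1\Delta\Psi+g_2|\Psi|^2\Psi+g_3|\Psi|^4\Psi=0,\qquad g_1,g_2>0>g_3,
\end{equation}
in the plane. Solitons exist for chemical potentials $-3g_2^2/(16|g_3|)<\mu<0$. Let $\rho_-<\rho_+$ be the roots of $\mu+g_2\rho+g_3\rho^2=0$, and put $\Psi=\sqrt{\rho_+}\,e^{-i\mu t}\psi$. We measure time in units of $t_0=3/(2|g_3|\rho_+^2)$ and length in units of $\sqrt{2g_1t_0}$. With $u=|\psi|$, $\rho=u^2$, and $1/R=1-3\rho_-/\rho_+$, the equation becomes
\begin{equation}
i\psi_t+\tfrac12\Delta\psi=U'(\rho)\psi=\tfrac12(1-\rho)\left(1-3\rho-R^{-1}\right)\psi ,
\label{nls}
\end{equation}
where
\begin{equation}
U=\tfrac12\rho(1-\rho)^2-\Phi/R,\qquad \Phi=\sigma-\tfrac14(1-\rho)^2,\qquad \sigma=\tfrac14 .
\end{equation}
The flat-top limit is $R\to\infty$.

Equation~\eqref{nls} is globally well posed in $H^1$ \cite{Cazenave}. It conserves the norm and the grand potential $\Omega=\int(\frac12|\nabla\psi|^2+U)$. With $J=\Im\bar\psi\nabla\psi$, the local conservation laws are
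\begin{gather}
\rho_t+\nabla\cdot J=0,\qquad \frac{d}{dt}\int X\cdot J=\int T_{ab}\,\partial_bX_a,
\label{laws}\\
T_{ab}=\Re\partial_a\bar\psi\,\partial_b\psi+\delta_{ab}\left(p-\tfrac14\Delta\rho\right),\qquad p=-\rho^2(1-\rho)+\frac{\rho^2}{4R}.
\end{gather}
Here $X$ is any smooth compactly supported vector field, and $\Delta\rho$ is understood as a distribution.

Below, $\|\cdot\|$ is the $L^2$ norm, $s_+=\max(s,0)$, and $C,c$ denote positive constants independent of $R$.

\section{Stationary solitons and initial conditions}
\label{sec:init}

Equation~\eqref{nls} has a unique positive radial static solution $Q$ vanishing at infinity. It is decreasing, $Q<1$, and $Q'/Q$ is bounded. Define $R_0$ by $Q(R_0)^2=1/2$, and put $\xi=r-R_0$. Lewin and Rota Nodari \cite{LRN} proved that $R_0\to\infty$ as $R\to\infty$, and that $Q-q(\xi)$ and $Q'-q'(\xi)$ tend to zero uniformly, where
\begin{equation}
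q(\xi)=(1+e^{2\xi})^{-1/2},\qquad q'=-q(1-q^2),\qquad \int q'^2d\xi=\sigma .
\end{equation}

We need slightly sharper bounds. Write $Q'=-(1-Q^2+b)Q$. The static equation is equivalent to
\begin{equation}
(krb)'=k\,(1-Q^2)\,\frac{r-R}{R},\qquad k(r)=\exp\int_{R_0}^r(4Q^2-2-b)\,dr' .
\label{beq}
\end{equation}
We have $b\ge-1$, and $b\to0$ uniformly for $\xi$ bounded above. Hence $k'/k\ge1$ for $\xi\le-C$, and $k'/k\le-1/2$ for $\xi\ge C$. Integrating Eq.~\eqref{beq} over all $r$ gives $R_0=R+O(1)$.

For $\xi\le-C$ one has $\Delta(1-Q)\ge2(1-Q)$, so comparison with $\cosh r$ gives $1-Q\le Ce^{\xi}$. Integrating Eq.~\eqref{beq} from $0$ or from $\infty$ then yields $|b|\le CR^{-1}\min(1,e^{\xi/2})$. Therefore
\begin{equation}
\|Q'+(1-Q^2)Q\|^2\le C/R,\qquad Q+|Q'|\le Ce^{-(1-C/R)\xi}\quad(\xi>0),
\label{Qbounds}
\end{equation}
and the norm is $N=\|Q\|^2\simeq\pi R^2$.

We place two solitons at $(\mp(R_0+\ell),0)$ and take
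\begin{equation}
\psi|_{t=0}=Q(r_1)e^{ivx}+e^{i\chi}Q(r_2)e^{-ivx}+\psi_{\rm p}.
\label{data}
\end{equation}
Here $r_j$ is the distance from center $j$, and $\psi_{\rm p}$ is any perturbation with $\|\psi_{\rm p}\|_{H^1}=o(R^{-1/2})$. The speed, the half-gap $\ell$, and the time are scaled as
\begin{equation}
v=\frac{\lambda}{2R^{3/2}},\qquad \varepsilon=\frac{8}{\sqrt\pi}R^{3/2}e^{-2\ell},\qquad \tau=\frac{t}{2R^{3/2}},
\label{scaling}
\end{equation}
with $\lambda,\varepsilon>0$ fixed. Thus $v\propto N^{-3/4}$ and $\ell\simeq\frac34\ln R$. Sending $\varepsilon\to0$ moves the starting point out of the range of the force.

In the half-planes $\Pi_1=\{x<0\}$ and $\Pi_2=\{x>0\}$ we use polar coordinates $(r,\theta)$ about the respective initial centers. The direction $\theta=0$ points toward the other soliton.

\section{Collision dynamics}
\label{sec:results}

The edge of each soliton will be located at $r=R_0+h$, where $h(\theta,\tau)=\sum_{n\ge1}h_n(\tau)\cos n\theta$ and
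\begin{equation}
h_n''+\omega_n^2h_n=-nf,\qquad \omega_n^2=n(n^2-1),\qquad f=-\varepsilon\cos\chi\;e^{2z},\qquad z=\sum_{n\ge1}h_n,
\label{reduced}
\end{equation}
with $h_n(0)=0$ and $h_n'(0)=\lambda\delta_{n1}$. The mode $h_1$ is the displacement of the center, and $z$ is the displacement of the facing edge. We show in Sec.~\ref{sec:solv} that Eq.~\eqref{reduced} has a unique solution on a maximal interval $[0,\tau_*)$, and that it conserves
\begin{equation}
\mathcal H=\mathcal E+f,\qquad \mathcal E=\sum_{n\ge1}\frac{h_n'^2+\omega_n^2h_n^2}{n}.
\end{equation}

Let $N_1=\int_{\Pi_1}\rho$ and $P=\int_{\Pi_1}J_x$ be the norm and momentum of the left soliton. The phases are measured by the bulk averages $Z_j=\int_{\Pi_j}\zeta\psi$. Here $\zeta=R^{-2}\zeta_0(r/R)\ge0$ is smooth, is supported in $r<R/2$, and has unit integral.

\medskip\noindent\textbf{Result 1 (reduction).} \emph{Fix $\chi,\lambda,\varepsilon$, and $\tau_1<\tau_*$. As $R\to\infty$, the solution of Eqs.~\eqref{nls} and \eqref{data} has the following properties, uniformly for $0\le\tau\le\tau_1$. There are functions $h^{(j)}$ converging uniformly to $h$ such that
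\begin{equation}
\big\||\psi|-q(\xi-h^{(j)})\big\|_{L^2(\Pi_j)}=O(R^{-1/2}).
\end{equation}
Moreover, $Z_1\to1$, $Z_2\to e^{i\chi}$, and $P/(Nv)\to h_1'/\lambda$. If $\cos\chi\neq0$, then
\begin{equation}
N_1(t)-N_1(0)=-\tan\chi\,[P(t)-P(0)]+o(Nv).
\label{transfer}
\end{equation}}

\noindent\textbf{Result 2 (outcome).} \emph{If $\cos\chi>0$, then $h_1'$ increases, $\tau_*<\infty$, and $z$ and $\mathcal E$ are unbounded above. If $\cos\chi=0$, the motion is free. If $\cos\chi<0$, then $\tau_*=\infty$ and the solitons rebound. In this case the restitution coefficient
\begin{equation}
\alpha(\lambda)=-\lim_{\varepsilon\to0}\;\lim_{\tau\to\infty}\;\lim_{R\to\infty}\frac{P}{Nv}
\label{alpha}
\end{equation}
exists, is independent of $\chi$, is real analytic in $\lambda>0$, and satisfies
\begin{equation}
e^{-\sqrt3\lambda}\le\alpha(\lambda)\le1 .
\label{alphabound}
\end{equation}
The set where $\alpha(\lambda)=1$ has no accumulation point in $(0,\infty)$.}
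\medskip

Inside the rebound window, the phase therefore controls the norm transfer but not the outgoing speed. By Eq.~\eqref{transfer}, a complete rebound changes $N_1$ by $(1+\alpha)Nv\tan\chi$ to leading order.

\section{Interfacial energetics}
\label{sec:energy}

\subsection{Energy in excess of the edge tension}

In each half-plane define
\begin{equation}
D=\nabla\psi+(1-\rho)_+\psi\,\mathbf e_r,\qquad d=|D|^2+\rho(\rho-1)_+^2,\qquad \Phi_+=\sigma-\tfrac14(1-\rho)_+^2 .
\end{equation}
With $g(u)=u(1-u^2)_+$ we have $|\nabla u+g(u)\mathbf e_r|\le|D|$, and also $J=\Im\bar\psi D$. The deviation from two circular drops is measured by
\begin{equation}
\mathcal D=\sum_j\int_{\Pi_j}d,\qquad
\mathcal B=\frac1R\sum_j\left[\int_{r<R}(1+R-r)(1-\rho)_+^2+\int_{\Pi_j,\,r>R}\min(1+r-R,R)\,\rho\right].
\end{equation}
Initially $R\mathcal D+\mathcal B\le C$. This follows from Sec.~\ref{sec:init}, because $Nv^2=O(1/R)$ and the tail of each soliton in the opposite half-plane has squared $H^1$ norm $O(\sqrt R\,e^{-2\ell})=O(1/R)$.

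The density $e_0=\frac12|\nabla\psi|^2+\frac12\rho(1-\rho)^2$ satisfies
\begin{equation}
e_0=\tfrac12d-\partial_r\Phi_+,\qquad e_0\ge\tfrac14d .
\label{square}
\end{equation}
Integrate the identity by parts. The boundary term on $x=0$ is nonpositive, and $0\le\Phi_+-\Phi\le d/4$. Since $0\le\Phi_+\le\sigma$, we obtain
\[
\Omega\le\mathcal D+\sum_j\int_{\Pi_j}\Phi_+\,(r^{-1}-R^{-1})\le\mathcal D+2\pi\sigma R .
\]

For a lower bound, fix $L\ge1$ and let $\gamma=\min(1,2r/R,|x|/L)$. Weighting the two relations in Eq.~\eqref{square} by $\gamma$ and $1-\gamma$ gives $e_0\ge d/4-\gamma\,\partial_r\Phi_+$. Hence
\[
\Omega\ge\tfrac14\mathcal D+\sum_j\int_{\Pi_j}\Phi_+\left[\nabla\cdot(\gamma\mathbf e_r)-R^{-1}\right].
\]
For large $R$, the bracket has integral $\pi R$ over $r<R$, where it lies between $0$ and $6(R-r)/R^2$. For $r>R$ it is at least $-\min(r-R,R)/R^2-(2/L)1_{|x|<L}$, and we use $\Phi_+\le\rho/2$. Conservation of $\Omega$ now gives, at all times,
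\begin{equation}
R\mathcal D\le C(1+\mathcal B)+\frac{4R}{L}\int_{|x|<L}\rho .
\label{apriori}
\end{equation}

\subsection{Shape of a state with small excess energy}
\label{sec:shape}

Suppose that
\begin{equation}
R\mathcal D+\mathcal B\le M,
\label{boot}
\end{equation}
with $M$ fixed and $R$ large. We show that in each half-plane there is a complex function $A(\theta)$, with $A$ and $h^{(j)}=\ln|A|$ bounded in $H^1(d\theta)$, such that the profile
\[
\psi^0=\frac{Ae^{-\xi}}{\sqrt{1+|A|^2e^{-2\xi}}},\qquad u^0=|\psi^0|=q(\xi-h^{(j)}),
\]
satisfies
\begin{align}
&\|u-u^0\|^2=O(1/R),\qquad \|\psi-\psi^0\|^2_{L^2(r>r_+)}\le C_0\mathcal D,
\label{shape}\\
&\|\nabla\psi\|^2_{L^2(r<R/2)}=O(1/R),\qquad \sup_\theta\big|A/|A|-Z_j\big|\to0 .
\label{phase}
\end{align}
Here $r_+=R+O(1)$. The constant $C_0$ is absolute, while the other bounds may depend on $M$.

\emph{Two reference circles.} Since $\psi_\theta/r$ is a component of $D$, we have $\iint_{r<2R}|\psi_\theta|^2dr\,d\theta\le2M$. Average this bound and the bound on $\mathcal B$ over $\Lambda<|r-R|<2\Lambda$, with $\Lambda=\Lambda(M)$ large. Sobolev's inequality on the circle gives radii $r_-<R<r_+$ on which $\psi_\theta$ is bounded in $L^2(d\theta)$, with $u\ge3/4$ on $r=r_-$ and $u\le1/4$ on $r=r_+$.

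\emph{Bubbles and satellite drops.} Let $\beta=(u-1/4)_+$ for $r>r_+$, let $\beta=(3/4-u)_+$ for $r<r_-$, and let $\beta=0$ in between. By Eq.~\eqref{boot}, the set $\Sigma=\{\beta>0\}$ has area $|\Sigma|=O(R)$. Integrating $g(u)\le|D|-u_r$ by parts over $\Sigma$, and dropping nonpositive terms, gives $\int_\Sigma g\le\int_\Sigma|D|+R^{-1}\int\beta$. Put $Y=\int_\Sigma(|D|+g)$. The Cauchy--Schwarz and planar Sobolev inequalities give
\[
Y\le|\Sigma|^{1/2}\left(2\mathcal D^{1/2}+\|\beta\|/R\right),\qquad \|\beta\|\le C\int|\nabla\beta|\le CY .
\]
Thus $Y\le3(|\Sigma|\mathcal D)^{1/2}$ for large $R$. On $\Sigma$ we have $g+\beta^2\ge c$, so $|\Sigma|\le C(Y+Y^2)$. As $\mathcal D\to0$, it follows that $|\Sigma|+\|\beta\|\le C\mathcal D$ with an absolute constant.

\emph{Comparison along rays.} Choose $A$ so that $\psi^0=\psi$ on $r=r_+$. Then $A$ is bounded in $H^1$, and $\psi^0_r+(1-|\psi^0|^2)\psi^0=0$. Put $w=\psi-\psi^0$. The map $\psi\mapsto\min(\rho,1)\psi$ has Lipschitz constant $3/16$ on $|\psi|\le1/4$ and $3$ globally. Therefore
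\[
\partial_r|w|\le-\tfrac12|w|+|D|+3\beta\qquad(r>r_+).
\]
Multiplying by $r|w|$ and integrating proves the second bound in Eq.~\eqref{shape}.

For $r_-\le r\le r_+$, Gronwall's inequality gives $|w|\le C\int_{r_-}^{r_+}|D|\,dr$, which is $O(1/R)$ in $L^2(d\theta)$. On $r=r_-$ the derivative $w_\theta$ is bounded in $L^2(d\theta)$, so $w\to0$ uniformly there. Hence $u^0\ge0.7$ for $r\le r_-$, and $|A|$ is bounded below. Since $g'\le-0.4$ on $[0.7,1]$,
\[
-\partial_r|u-u^0|\le-0.4\,|u-u^0|+C\left[|D|+\beta+(u-1)_+\right]\qquad(r<r_-).
\]
Multiplying by $r|u-u^0|$ and integrating completes Eq.~\eqref{shape}. The first bound in Eq.~\eqref{phase} follows from the definition of $D$.

\emph{Uniformity of the phase.} For $r<r_+$ we have $|\partial_r(\psi/u^0)|\le C(|D|+|u-u^0|)$, and $\psi/u^0=A/|A|$ at $r_+$. Poincar\'e's inequality along rays gives $\|\psi/u^0-A/|A|\|_{L^2(r<r_+)}=O(R^{1/2})$. On the disk $r<R/2$, Poincar\'e's inequality gives $\|\psi-Z_j\|=O(R^{1/2})$. Comparing the two, $A/|A|-Z_j=O(R^{-1/2})$ in $L^2(d\theta)$. The $H^1$ bound makes this convergence uniform, which proves Eq.~\eqref{phase}.

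Two consequences will be used repeatedly. First, $\int|J|\le\|\psi\|\mathcal D^{1/2}=O(R^{1/2})$. Second,
\begin{equation}
\int\left(|\nabla\psi|^2+\rho+|p|\right)=O(1/R)\quad\text{over } r>2R \text{ and over any fixed strip } |x|<L .
\label{small}
\end{equation}
For the strip, this uses Eq.~\eqref{scaling} and $\xi\ge\ell-L+c\min(y^2/R,|y|)$.

\section{Effective interaction and surface motion}
\label{sec:derivation}

We now prove Result 1. Take $M$ larger than the initial bound on $R\mathcal D+\mathcal B$. We work on the largest interval $[0,\tau_R]\subset[0,\tau_1]$ on which Eq.~\eqref{boot} holds, along a sequence for which $\tau_R$ converges. In Sec.~\ref{sec:close} we show that $\tau_R=\tau_1$.

The calculations are written for $\Pi_1$, and those for $\Pi_2$ follow by reflection. We use a smooth cutoff $\eta=\eta_0(x/L)$ that equals $1$ for $x\le-L$ and $0$ for $x\ge0$.

\subsection{Freezing of the relative phase}

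Equation~\eqref{nls} gives $i\,dZ_1/dt=\frac12\int\nabla\zeta\cdot\nabla\psi+\int\zeta U'\psi$. The first term is $O(R^{-5/2})$ by Eq.~\eqref{phase}. In the second,
\[
|U'|\,|\psi-Z_1|\le C\left(|1-u|\,|\psi-Z_1|+d\right),
\]
so replacing $\psi$ by $Z_1$ costs $O(R^{-2})$. Also, $U'=p-\sigma/R+O\big((1-\rho)^2(1+\rho)\big)$. Hence
\begin{equation}
i\frac{dZ_1}{dt}=\bar p\,Z_1+O(R^{-2}),\qquad \bar p=\int\zeta p-\frac\sigma R .
\end{equation}
The phase is thus driven by the departure $\bar p$ from Young--Laplace balance.

Let $X$ be the smooth radial field with $\nabla\cdot X=\zeta$, so that $X=\mathbf e_r/(2\pi r)$ for $r>R/2$. Multiply it by $\eta$, cut it off between $2R$ and $3R$, and insert it in Eq.~\eqref{laws}. By Eqs.~\eqref{shape}--\eqref{small}, all terms are $O(R^{-2})$ except $\int\zeta p$ and
\[
-\int_{\Pi_1,\,r>R/2}\frac{|\psi_r|^2}{2\pi r^2}=-\frac\sigma R+O(R^{-2}).
\]
The last equality uses $\big\||\psi_r|-g(u^0)\big\|=O(R^{-1/2})$. Therefore $\bar p=\frac{d}{dt}\int X\cdot J+O(R^{-2})$, with $\int X\cdot J=O(R^{-1/2})$. Over times $O(R^{3/2})$ this gives $\int\bar p\,dt\to0$, and so
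\begin{equation}
Z_1\to1,\qquad Z_2\to e^{i\chi}.
\label{frozen}
\end{equation}

\subsection{Harmonic moments}

Let $\varphi_n=(r/R)^ne^{in\theta}$, $n\ge0$, cut off smoothly between $2R$ and $3R$. Define
\[
m_n=R^{-1}\int\eta\,\varphi_n\rho,\qquad P_n=2R^{1/2}\int\eta\,J\cdot\nabla\varphi_n .
\]
Equation~\eqref{shape} gives $m_n=\int h^{(1)}e^{in\theta}d\theta+o(1)$, apart from a time-independent term when $n=0$. The $P_n$ are bounded, $P_0\to0$, and Eq.~\eqref{laws} gives
\begin{equation}
\frac{dm_n}{d\tau}=P_n+O(R^{-1/2}),\qquad
\frac{dP_n}{d\tau}=4R^2\int\eta\,T_{ab}\,\partial_a\partial_b\varphi_n+4R^2\int\eta'\,T_{xa}\,\partial_a\varphi_n .
\label{moments}
\end{equation}
The first equation controls each Fourier coefficient of $h^{(j)}$ in time. Together with the $H^1$ bound, it shows that along a subsequence $h^{(j)}$ converges uniformly to a continuous function $\tilde h^{(j)}(\theta,\tau)$. This limit vanishes at $\tau=0$ and has zero mean in $\theta$. Put $z_j=\tilde h^{(j)}(0,\tau)$. It remains to find the limits of the two integrals in Eq.~\eqref{moments}.

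\subsection{Force and current across the gap}

In a fixed strip, and for $y=O(\sqrt R)$, we have $r_{1,2}-R_0=\ell\pm x+y^2/(2R)+o(1)$. Write $\psi=\Theta+W$, where
\[
\Theta=e^{-\ell-y^2/2R}\left(e^{z_1-x}+e^{i\chi+z_2+x}\right).
\]
For $-L<x<0$, the first term of $\Theta$ equals $\psi^0$ up to $o(R^{-1/2})$ in $L^2$. This follows from Eqs.~\eqref{phase} and \eqref{frozen} by dominated convergence. The second term has squared norm $O(1/R)$ on all of $x<0$. Using Eq.~\eqref{shape} and $\nabla\psi=D-(1-\rho)_+\psi\,\mathbf e_r$, and arguing in the same way for $x>0$, we obtain
\begin{equation}
\limsup_{R\to\infty}\;\sup_\tau\;R\,\|W\|^2_{H^1(|x|<L)}\le C,\qquad C\text{ independent of }L .
\label{W}
\end{equation}

The remainder $W$ may be as large as the tails, but it averages to zero. To see this, regard $R^{3/4}\psi$ as a function of $(x,y/\sqrt R,\tau)$ in Eq.~\eqref{nls}. The terms with derivatives in $\tau$ and $y/\sqrt R$ carry negative powers of $R$. The nonlinear terms are $O(R^{-5/4})$ in $L^1$ on strips, by Eq.~\eqref{small} and Sobolev's inequality. Since $\Theta_{xx}=\Theta$, every weak limit $W_\infty$ of $R^{3/4}W$ solves $\partial_x^2W_\infty=W_\infty$. By Eq.~\eqref{W} it is square integrable over all $x$, so $W_\infty=0$. Then $R^{3/4}\nabla W$ also tends weakly to zero.

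In the fluxes, the terms linear in $W$ therefore vanish weakly in $\tau$. The quadratic terms contribute $O(1/L)$, because the derivatives of $\eta$ are $O(1/L)$. The pressure is of higher order. The tails themselves give
\[
|\Theta_x|^2-\tfrac14\partial_x^2|\Theta|^2=-2\cos\chi\;e^{z_1+z_2-2\ell-y^2/R},\qquad
\Im\bar\Theta\Theta_x=2\sin\chi\;e^{z_1+z_2-2\ell-y^2/R}.
\]
Since $\int\eta'dx=-1$ and $R\,\partial_x\varphi_n\to n$ in the contact region, we find, weakly in $\tau$ and up to errors $O(1/L)$,
\begin{equation}
4R^2\int\eta'\,T_{xa}\,\partial_a\varphi_n\to\pi n\varepsilon\cos\chi\;e^{z_1+z_2},\qquad
4R\int\eta'J_x\to-\pi\varepsilon\sin\chi\;e^{z_1+z_2}.
\label{flux}
\end{equation}

\subsection{Restoring force of the edge}

Put $\nu=u_r+u(1-u^2)$ and $m=u\nu=\frac12\rho_r+\rho(1-\rho)$, so that $\nu^2\le2d$. Direct substitution gives
\begin{gather}
|\psi_r|^2-\rho^2(1-\rho)-\tfrac14\rho_{rr}=-m-\tfrac12m_r+O(d),
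\label{id1}\\
|\psi_r|^2=-\partial_r\Phi_+-g(u)\nu+O(d),\qquad r^{-1}\Re\bar\psi_r\psi_\theta=-r^{-1}\partial_\theta\Phi_++O(d).
\label{id2}
\end{gather}

We first show that $R\nu$ tends weakly to zero in the variables $(\xi,\theta,\tau)$. By Eq.~\eqref{boot}, it has weak limits $\nu_\infty$ that are square integrable over all $\xi$. The corresponding limit of $Rm$ is $m_\infty=q\nu_\infty$, where $q=q(\xi-\tilde h^{(1)})$.

Use Eq.~\eqref{laws} with $X=(R/r)\,\vartheta(\xi,\theta)\,\mathbf e_r$, where $\vartheta$ is smooth and compactly supported. Here $\int X\cdot J=O(1)$, so its $t$ derivative tends to zero weakly in $\tau$. The terms containing angular derivatives are $O(1/R)$. What remains is
\[
R\iint\left[\vartheta_\xi\left(|\psi_r|^2+p-\tfrac14\rho_{rr}\right)-\frac1r\left(\vartheta|\psi_r|^2+\tfrac14\vartheta_\xi\rho_r\right)\right]d\xi\,d\theta\to0 .
\]
By Eqs.~\eqref{shape} and \eqref{id1}, this becomes
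\[
\iint\left[\vartheta_\xi\left(-m_\infty-\tfrac12\partial_\xi m_\infty+\tfrac14q^4-\tfrac14(q^2)_\xi\right)-\vartheta\,q_\xi^2\right]d\xi\,d\theta=0 .
\]
The explicit terms cancel, because $q^4-(q^2)_\xi=4\Phi(q^2)$ and $q_\xi^2=-\partial_\xi\Phi(q^2)$. Thus $\partial_\xi(2+\partial_\xi)m_\infty=0$. Square integrability forces $m_\infty=0$, and so $\nu_\infty=0$.

Now $\varphi_n$ is harmonic for $r<2R$, so the isotropic part of $T_{ab}$ drops out of the first integral in Eq.~\eqref{moments}. The cutoff regions contribute $o(1)$ by Eq.~\eqref{small}. With the cutoffs understood, that term equals
\[
4n(n-1)\int\left(\frac rR\right)^{n-2}e^{in\theta}\left[|\psi_r|^2-\frac{|\psi_\theta|^2}{r^2}+\frac{2i}{r}\Re\bar\psi_r\psi_\theta\right]+o(1).
\]
Insert Eq.~\eqref{id2}. The $O(d)$ terms, including $|\psi_\theta|^2/r^2$, vanish in the limit. The term $g(u)\nu$ vanishes weakly, since $g(u)$ may be replaced by $g(q)$ and $\nu_\infty=0$. Integration by parts in $r$ and in $\theta$ produces the factors $n-1$ and $-2n$, which leaves
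\begin{equation}
-4n(n^2-1)\iint\left(\frac rR\right)^{n-2}e^{in\theta}\,\Phi_+\,dr\,d\theta\;\to\;-\omega_n^2\int\tilde h^{(1)}e^{in\theta}d\theta .
\label{restoring}
\end{equation}
In the last step we replaced $u$ by $u^0$ and used $4\sigma=1$. Since $\Phi_+$ is a bounded Lipschitz function of $u$, the replacement costs $O(\sqrt{\ln R/R})$.

\subsection{Validity throughout the collision}
\label{sec:close}

The same estimates show that $dP_n/d\tau$ is bounded, so $P_n$ converges uniformly. Initially $P_n\to\pi\lambda\delta_{n1}$. Combine Eqs.~\eqref{moments}, \eqref{flux}, and \eqref{restoring}, and let $L\to\infty$. For both solitons, the coefficients $h_n=\pi^{-1}\int\tilde h^{(j)}e^{in\theta}d\theta$ solve
\[
h_n''+\omega_n^2h_n=n\varepsilon\cos\chi\;e^{z_1+z_2}
\]
with the same real initial data. They are therefore real and independent of $j$, and they solve Eq.~\eqref{reduced}. By uniqueness, $\tilde h^{(j)}=h$.

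The function $h$ is bounded on $[0,\tau_1]$ by a constant that does not involve $M$. Equation~\eqref{shape} then gives, for large $R$ and $\tau\le\tau_R$,
\[
\mathcal B\le C_1,\qquad R\int_{|x|<L}\rho\le4C_0R\mathcal D+C_2(L),
\]
where $C_1$ and $C_2$ are independent of $M$. With a fixed $L\ge32C_0$, Eq.~\eqref{apriori} yields $R\mathcal D+\mathcal B\le C_3$, again independent of $M$. Choose $M>C_3$. Since $R\mathcal D+\mathcal B$ is continuous in time, $\tau_R=\tau_1$ for large $R$. The limit is unique, so no subsequence is needed.

Finally, $P=\frac12R^{1/2}\Re P_1+o(R^{1/2})$ and $Nv\simeq\frac\pi2\lambda R^{1/2}$, so $P/(Nv)\to h_1'/\lambda$. The two fluxes in Eq.~\eqref{flux}, with $n=1$, have ratio $-\tan\chi$. Integrating them in time gives Eq.~\eqref{transfer}. This proves Result 1.

\section{Rebound and loss of kinetic energy}
\label{sec:rebound}

This section concerns only the reduced system \eqref{reduced}.

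\subsection{Existence and uniqueness}
\label{sec:solv}

For $\Re\kappa\ge0$ and $0<|\kappa|\le1$, define the causal kernel
\[
G_\kappa(\tau)=\sum_{n\ge2}\frac{n\kappa}{2\omega_n}\,e^{-\omega_n\tau/\kappa}\,1_{\tau>0}.
\]
With $f$ extended by zero to $\tau<0$, Eq.~\eqref{reduced} gives
\begin{equation}
z=\lambda\tau-K*f,\qquad K=\tau_+-G_i-G_{-i}.
\label{volterra}
\end{equation}
The points $-\omega_n/\kappa$ lie on a ray in the closed left half-plane, at least $2$ apart, and the sequence $n/\omega_n$ belongs to $\ell^3$. By H\"older's inequality, the Laplace transform of $G_\kappa$ is at most $C|\kappa|(a^{-1}+a^{-1/3})$ in modulus on the line $\Re s=a>0$. By Plancherel's theorem, this bounds the convolution operator on $L_a=e^{a\tau}L^2(\mathbb R)$. The series converges in operator norm.

It follows that $1+VK*$ is invertible on $L_a$ whenever $V$ is bounded and tends to zero at $\pm\infty$. Indeed, by causality the equation can be solved successively on three intervals. On the outer two $V$ is small, and on the finite middle one $a$ may be taken large. The bound on the inverse depends only on a majorant of $|V|$. Applied to the difference of two solutions, this proves uniqueness for locally bounded $z$.

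For existence, note that $\sum_{n\ge2}(n^2-1)^{-1}=3/4$. The Cauchy--Schwarz inequality gives
\begin{equation}
|z-h_1|\le(3\mathcal E/4)^{1/2},\qquad \sum_{n>k}|h_n|\le C(\mathcal E/k)^{1/2}.
\label{deform}
\end{equation}
Thus a bound on $\mathcal E$ gives a modulus of continuity for $z$. The truncations to finitely many modes conserve $\mathcal H$, so their $\mathcal E$ stays bounded while $z$ is bounded above. By compactness they converge to a solution, which can be continued while $z$ is bounded above. Lower semicontinuity gives $\mathcal H(\tau)\le\mathcal H(0)$. Running the same construction backward and using uniqueness gives equality.

\subsection{Phase window}

Let $\cos\chi>0$. Then $h_1''=|f|>0$, and a global solution would have $h_1\to\infty$. For large $h_1$ we must have $|f|\ge h_1^2/4$. Otherwise Eq.~\eqref{deform} with $\mathcal E=\mathcal H+|f|$ would give $z\ge h_1/2$, and $|f|$ would be exponentially large in $h_1$. But $h_1''\ge h_1^2/4$ with $h_1'>0$ forces blowup. Hence $\tau_*<\infty$, and $z$ and $\mathcal E$ are unbounded above.

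Let $\cos\chi<0$. Then $\mathcal E\le\mathcal H$, so the solution is global, and $h_1$ is concave. If $h_1'$ never became negative, Eq.~\eqref{deform} would keep $f=-h_1''$ above a positive constant, which is impossible. Thus the solitons rebound, and $f$ subsequently decays exponentially.

Shift $\tau$ by $\tau_0$ and $h_1$ by $\lambda\tau_0$, where $e^{2\lambda\tau_0}=\varepsilon|\cos\chi|$. Then $f=e^{2z}$, and $\chi$ and $\varepsilon$ enter only through the starting time $\tau_0$. Concavity and Eq.~\eqref{deform} give $f\le Ce^{2\lambda\tau}$, uniformly as $\tau_0\to-\infty$. By compactness and the uniqueness argument above, the solutions converge to the unique solution of
\begin{equation}
f=\exp(2\lambda\tau-2K*f)
\label{scatter}
\end{equation}
with $f=O(e^{2\lambda\tau})$. It has $\mathcal H=\lambda^2$, and it also rebounds. Concavity then gives $f\le Ce^{-c|\tau|}$ uniformly for small $\varepsilon$, so the final velocities converge as well.

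The limit \eqref{alpha} therefore exists and is independent of $\chi$, with
\begin{equation}
(1+\alpha)\lambda=\int f\,d\tau .
\label{impulse}
\end{equation}
Since $\mathcal E\le\lambda^2$, we have $\alpha\le1$, and $fe^{-2h_1}$ lies between $e^{-\sqrt3\lambda}$ and $e^{\sqrt3\lambda}$. Integrating $d(h_1'^2)=-2f\,dh_1$ up to the turning point $h_{\max}$, and then away from it, gives
\[
\lambda^2\le e^{\sqrt3\lambda}e^{2h_{\max}},\qquad \alpha^2\lambda^2\ge e^{-\sqrt3\lambda}e^{2h_{\max}} .
\]
This proves Eq.~\eqref{alphabound}.

\subsection{Dependence on the speed}

Introduce the spaces
\[
\mathcal X_a=\{\phi:\ e^{a|\tau|}\phi,\ e^{a|\tau|}\phi'\in L^2\},\qquad
\mathcal Y_a=\{w\in L^\infty:\ e^{-a|\tau|}w'\in L^2\}.
\]
The second is a Banach algebra. Multiplication by a function that decays like $e^{-c|\tau|}$ together with its derivative maps $\mathcal Y_a$ into $\mathcal X_a$ if $c>2a$.

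One integration by parts bounds the $n$th term of $G_\kappa*\phi$ by $|\kappa|^2\|\phi'\|_{L^1}/(n^2-1)$. Together with the $L_a$ bound applied to $\phi'$, this gives
\begin{equation}
\|G_\kappa*\phi\|_{\mathcal Y_a}\le C_a|\kappa|\,\|\phi\|_{\mathcal X_a}.
\label{XY}
\end{equation}
The series again converges in operator norm, uniformly in $\kappa$.

Let $f\le Ce^{-c|\tau|}$ solve Eq.~\eqref{scatter}, and take any $a<c/2$. The invertibility of $1+VK*$, applied to difference quotients, gives $f'\in L_a$. Then $f'=2f(\lambda-K*f')$ shows that $f\in\mathcal X_a$.

By Eq.~\eqref{XY}, the right side of Eq.~\eqref{scatter} is locally an analytic map of $(\lambda,f)$ into $\mathcal X_a$. The linearization $1+2fK*$ is injective. The operator $fK*$ is compact on $\mathcal X_a$, because each term of the series gains a derivative and $f$ supplies decay. The Fredholm alternative and the implicit function theorem show that $f$ is analytic in $\lambda$. By Eq.~\eqref{impulse}, so is $\alpha$.

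The energy of mode $n\ge2$ is $n|\int_{-\infty}^\tau fe^{-i\omega_ns}ds|^2$. It is $O(n^{-2})$ uniformly in $\tau$, since $f'\in L^1$. Letting $\tau\to\infty$ in $\mathcal H=\lambda^2$ gives the loss of translational kinetic energy,
\begin{equation}
(1-\alpha^2)\lambda^2=\sum_{n\ge2}n\,|\hat f(\omega_n)|^2,\qquad \hat f(\omega)=\int fe^{-i\omega\tau}d\tau .
\label{loss}
\end{equation}

\subsection{Strict inelasticity}

By analyticity, it remains only to exclude $\alpha\equiv1$. We continue the amplitude left in the mode $n=2$ to imaginary speeds $\lambda=i\kappa$, and show that it has a pole at $\kappa_*=\omega_2/6=1/\sqrt6$.

\emph{Auxiliary problem.} Let $S$ be a real variable, $\Gamma_\kappa(S)=G_\kappa(S)+G_\kappa(-S)$, and $\Gamma_0=0$. We seek an even $\phi\in\mathcal X_{1/2}$ with
\begin{equation}
\phi=c_1\exp\left(-|S|*\phi+2\Gamma_\kappa*\phi\right),\qquad \int\phi\,dS=2 .
\label{aux}
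\end{equation}
The second condition fixes $c_1\neq0$. At $\kappa=0$ a solution is $\sech^2S$. As above, the linearization is the identity plus a compact operator.

\emph{Bounds for real $\kappa$.} Let $0\le\kappa\le\kappa_*$, and consider a solution with $0<\phi\le3/2$. The kernel $\Gamma_\kappa$ is nonnegative and has integral $3\kappa^2/4\le1/8$. Put $y=\int_0^S\phi$ and $E=c_1e^{-|S|*\phi}$. Then
\[
E\le\phi\le e^{3/8}E,\qquad E'=-2yE,\qquad (1-y^2)'=-2y\phi .
\]
Integration from infinity gives $E\le1-y^2\le e^{3/8}E$. Since $e^{3/8}<3/2$,
\begin{equation}
\tfrac23(1-y^2)\le\phi\le e^{3/8}(1-y^2)<\tfrac32 .
\label{twosided}
\end{equation}

\emph{Invertibility.} Let $\tilde\phi$ be a real even solution of the linearized problem, so that $\int\tilde\phi=0$. Put $F=\int_0^S\tilde\phi$. Multiplying the linearized equation by $\tilde\phi/(2\phi)$ and integrating gives
\[
\mathcal I\equiv\int\frac{\tilde\phi^2}{2\phi}\,dS=\int F^2dS+\int\tilde\phi\,(\Gamma_\kappa*\tilde\phi)\,dS .
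\]
The last term is at most $\frac18\int\tilde\phi^2\le\frac38\mathcal I$. In the variable $y$ we have $\mathcal I=\frac12\int F_y^2dy$, and $F$ vanishes at $y=0,\pm1$. The function $y(1-y^2)$ solves $-F_{yy}=6F/(1-y^2)$ and is positive on $(0,1)$. Therefore $\int F^2(1-y^2)^{-1}dy\le\frac16\int F_y^2dy$.

By Eq.~\eqref{twosided}, $\int F^2dS=\int F^2\phi^{-1}dy\le\frac12\mathcal I$. Hence $\mathcal I\le\frac78\mathcal I$, so $\tilde\phi=0$ and the linearization is invertible.

\emph{Continuation.} Invertibility at $\kappa=0$, Eq.~\eqref{XY}, and the contraction principle give a unique solution $\phi_\kappa$ near $\sech^2S$ for $\kappa$ in a small half-disk with $\Re\kappa\ge0$. It is continuous in $\kappa$ there, and holomorphic in the interior.

Along the real axis, Eq.~\eqref{twosided} prevents $\max\phi$ from reaching $3/2$, and it gives $\phi\le\frac32\sech^2(2S/3)$. The identity
\begin{equation}
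\phi'=2\phi\,(-y+\Gamma_\kappa*\phi')
\label{phiprime}
\end{equation}
gives $\|\phi'\|\le2\|\phi\|+\frac38\|\phi'\|$, and then a uniform bound in $\mathcal X_1$. By compactness of the convolution term, these solutions are precompact in $\mathcal X_{1/2}$. The implicit function theorem therefore continues the branch to $\kappa_*$. Thus $\phi_\kappa$ is holomorphic on a connected open set $\mathcal U$ that contains the open half-disk and the segment $(0,\kappa_*]$.

\emph{The pole.} Let $\kappa\in\mathcal U$ and $s=\omega_2/\kappa$. Equation~\eqref{aux} can be written as
\[
\phi=c_1e^{2S}\exp\left[-2(S_+-\Gamma_\kappa)*\phi\right].
\]
For $0<\gamma<\Re s$, the kernel $S_+-\Gamma_\kappa$ is integrable against $e^{-\gamma S}$, so it preserves the bound $O(e^{\gamma S})$. For $0<2l<\Re s$, it multiplies $e^{2lS}$ by
\[
k_l=\frac1{4l^2}-\kappa^2\sum_{n\ge2}\frac{n}{\omega_n^2-4l^2\kappa^2}.
\]
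Start from $\phi=O(e^{2S})$ and substitute repeatedly. Each substitution gains a factor $e^{2S}$. For any $0<\gamma<2+\Re s$ that is not an even integer, we obtain
\[
\phi_\kappa=\sum_{0<2l<\gamma}c_l\,e^{2lS}+O(e^{\gamma S})\qquad(S\to-\infty).
\]
The coefficients and the remainder are locally holomorphic in $\kappa$, and
\[
c_2=-2k_1c_1^2,\qquad c_3=2k_1(k_1+2k_2)\,c_1^3 .
\]
Taking $\gamma>\Re s$, define
\begin{equation}
I(\kappa)=\int_0^\infty\phi_\kappa e^{-sS}dS+\int_{-\infty}^0\Big(\phi_\kappa-\sum_{l}c_le^{2lS}\Big)e^{-sS}dS+\sum_{l}\frac{c_l}{2l-s},
\end{equation}
with both sums over $0<2l<\gamma$. This expression does not depend on $\gamma$, and it is meromorphic on $\mathcal U$. For $\Re s<2$ it equals $\int\phi_\kappa e^{-sS}dS$.

At $\kappa_*$ we have $s=6$. Using $\omega_n^2\ge6$,
\[
\frac34<\sum_{n\ge2}\frac{n}{\omega_n^2-2/3}\le\frac98\cdot\frac34,\qquad
\sum_{n\ge2}\frac{n}{\omega_n^2-8/3}>\frac35+\frac5{12}>1 .
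\]
Hence $7/64\le k_1<1/8$ and $k_2<-5/48$, so $k_1+2k_2<-1/12$. Thus $c_3\ne0$, and $I$ has a pole at $\kappa_*$.

\emph{Contradiction.} Suppose that $\alpha\equiv1$. By Eq.~\eqref{loss}, $\hat f(\pm\omega_n)=0$ for all $n\ge2$ and all $\lambda$. The time-reversed $f$ then solves Eq.~\eqref{scatter} up to a translation. By uniqueness, $f$ is even about some time $\tau_c$. Put $\phi(S)=\lambda^{-2}f(\tau_c+S/\lambda)$.

In the variable $S$, the retarded kernel of mode $n$ differs from the $n$th term of $\Gamma_{-i\lambda}$ by a multiple of $e^{i\omega_nS/\lambda}$. The convolution of this exponential with $\phi$ vanishes. Hence $\phi$ solves Eq.~\eqref{aux} with $\kappa=-i\lambda$.

By Eq.~\eqref{deform}, the real function $\Gamma_{-i\lambda}*\phi=z-h_1$ is $O(\lambda)$. The argument leading to Eq.~\eqref{twosided} gives $y'=\phi=(1-y^2)e^{O(\lambda)}$. Together with Eqs.~\eqref{XY} and \eqref{phiprime}, this shows that $\phi\to\sech^2S$ in $\mathcal X_{1/2}$ as $\lambda\to0$. So $\phi=\phi_{-i\lambda}$ for small $\lambda$.

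Near these points, $I$ is continuous up to the imaginary axis. Its boundary value is a multiple of $\hat f(\omega_2)$, which is zero. By the Schwarz reflection principle, $I$ vanishes identically on $\mathcal U$. This contradicts the pole at $\kappa_*$ and completes the proof of Result 2.

\section{Conclusions}
\label{sec:conclusions}

We have derived from the cubic--quintic NLSE a closed description of collisions between large two-dimensional FTSs at speeds of order $N^{-3/4}$. It has three consequences.

First, the phase control observed in Ref.~\cite{source} becomes sharp in this limit. Young--Laplace balance holds on average and freezes the relative phase. The boundary between rebound and runaway attraction is therefore exactly $\cos\chi=0$.

Second, the restitution coefficient is the same throughout the rebound window. The phase determines instead how much norm passes between the solitons, through Eq.~\eqref{transfer}.

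Third, suppressing the overlap does not make the collision elastic. The gap between the edges grows like $\frac32\ln R$, and yet at generic $\lambda$ the fraction $1-\alpha^2>0$ of the kinetic energy is left in surface waves. This fraction is at most $1-e^{-2\sqrt3\lambda}$, so it vanishes as $\lambda\to0$.

The results are asymptotic, with the limits taken in the order shown in Eq.~\eqref{alpha}, and they give no rate of convergence at finite $R$. In the attractive window we follow the solitons only for $\tau<\tau_*$, so the subsequent merger is not proved here. Its description, the behavior of $\alpha$ at large $\lambda$, and collisions of unequal solitons are natural next problems.

\end{document}
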